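\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem*{Corollary}{Corollary}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\Sch}{\mathfrak{S}}

\title{An elementary proof of the completeness theorem for the complex
Schr\"odinger operator $\LL_{c,\alpha}=-d^2/dx^2+cx^\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
A short proof is given of Tumanov's theorem that, for $\alpha\in(0,2)$, the
Dirichlet eigenfunctions of $-d^2/dx^2+cx^\alpha$ are complete in
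$L_2(\RR_+)$ whenever $|\arg c|<\theta_0(\alpha)$, where
$\theta_0(\alpha)>2\pi\alpha/(\alpha+2)$. Two differentiation formulas replace
the complex WKB analysis and yield the same angle $\theta_0(\alpha)$.
\end{abstract}

\section{Introduction}

Let $\alpha>0$, $c\in\CC\setminus(-\infty,0]$, and let
$$
\LL_{c,\alpha}=-\frac{d^2}{dx^2}+cx^\alpha
$$
act in $L_2(\RR_+)$ with the condition $y(0)=0$. For non-real $c$ this operator
is not self-adjoint, and one asks whether its eigenfunctions span a dense
subspace.

The method of Keldysh \cite{Keldysh} gives a positive answer for
$|\arg c|<t_0(\alpha)=2\pi\alpha/(\alpha+2)$; see \cite{SS} and, for the whole
line, \cite{AH}. This settles the case $\alpha\ge2$. For $\alpha<2$ it leaves a
gap, which contains Almog's question \cite{Almog} about $c=i$, $\alpha\le2/3$.
Savchuk and Shkalikov \cite{SS} went beyond $t_0(\alpha)$ for $\alpha=1$,
reaching the angle $5\pi/6$. Tumanov did so for $\alpha=2/3$ in \cite{T23}, and
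then for every $\alpha\in(0,2)$ in \cite{T}. We give a simpler proof of the
last result.
\bigskip

Powers of complex numbers are principal values. For $\alpha\in(0,2)$ write
$t_0=t_0(\alpha)$ and $\theta_*=\pi\min\{1,\alpha\}$, so that $t_0<\theta_*$.
For $\theta\in[t_0,\theta_*)$ put
\begin{gather*}
\zeta_0=e^{i(t_0-\theta)/\alpha},\qquad Z_0=(\sin t_0/\sin\theta)^{1/\alpha},\\
\rho(\theta)=\re\int_0^{Z_0}\sqrt{e^{i\theta}z^\alpha-e^{it_0}}\,dz
-2\re\int_0^{\zeta_0}\sqrt{e^{i\theta}z^\alpha-e^{it_0}}\,dz .
\end{gather*}
The paths here are segments, and the root is the continuous branch that gives
each integral a positive real part.

\begin{Theorem}[Tumanov \cite{T}]
\label{th}
For each $\alpha\in(0,2)$ the function $\rho$ has exactly one zero
$\theta_0(\alpha)$, and $t_0(\alpha)<\theta_0(\alpha)<\theta_*$. This zero
depends continuously on $\alpha$.

If $|\arg c|<\theta_0(\alpha)$, the eigenfunctions of $\LL_{c,\alpha}$ are
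complete in $L_2(\RR_+)$.
\end{Theorem}

\begin{Corollary}
For some $\alpha_0<2/3$ and all $\alpha>\alpha_0$, the eigenfunctions of
$\LL_{i,\alpha}$ are complete in $L_2(\RR_+)$.
\end{Corollary}

The difficulty in Theorem \ref{th} is to bound the decaying solution when the
spectral parameter tends to infinity along a ray inside the numerical range.
In \cite{T} the bound comes from uniform WKB asymptotics. These require a study
of the phase on four contours, continuation across a cut, and connection
coefficients. Here we only estimate the Cauchy data of the solution at two
points, $\zeta_0$ and $Z_0$, by first-order differential inequalities. These
remain valid at the turning point $\zeta_0$, so our path can pass through it.
We also write $\rho$ in a form whose monotonicity is visible without
differentiation.

The remaining ideas are known. The reduction to one ray by the
Phragm\'en--Lindel\"of principle follows \cite{SS,T23,T}, and the idea of
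examining the resolvent locally in $x$ is stated in \cite{T23}. The arc
$\gamma$ and the splitting $\rho=I-J$ of Step 1 appear in \cite{T}, where they
serve to differentiate $\rho$. Formula \eqref{flux} is Hille's Green transform
\cite{Hille}, and rotation to a self-adjoint operator is used by Davies
\cite{Davies}. No result of these papers is assumed below.

\section{Auxiliary results}

By scaling and complex conjugation we may take $c=e^{i\theta}$ with
$0\le\theta<\pi$. In this section $\alpha>0$ is arbitrary. The operator
$\LL=\LL_{c,\alpha}$ has the domain
$$
\DD=\{y\in L_2(\RR_+)\cap W^2_{2,\mathrm{loc}}[0,\infty):\
-y''+cx^\alpha y\in L_2(\RR_+),\ y(0)=0\}.
$$
We write $\|\cdot\|$ for the norm of $L_2(\RR_+)$, $\Sch_\sigma$ for the
Schatten classes, and $\Lambda$ for the closed sector
$0\le\arg\lambda\le\theta$. Two classical theorems will be used.
\begin{itemize}
\item \emph{Carleman's inequality} \cite[\S XI.9]{DS}, \cite{Bandtlow}. If
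$K\in\Sch_\sigma$, $0<\sigma<\infty$, has no non-zero eigenvalues, then the
norm of $(1-\lambda K)^{-1}$ is at most $C\exp(C|\lambda|^\sigma)$ for all
$\lambda\in\CC$.
\item \emph{The Phragm\'en--Lindel\"of principle} \cite[Ch.~I]{Levin}. Let a
function be holomorphic and $O(\exp(C|\lambda|^\sigma))$ in a sector of opening
less than $\pi/\sigma$, and continuous in its closure. If it is bounded on the
sides, it is bounded in the sector.
\end{itemize}

Let $w''=Q(z)w$, let $z(t)$ be a smooth path, and let a dot denote $d/dt$.
Along the path,
\begin{equation}
\label{flux}
\frac{d}{dt}(w'\overline w)=Q|w|^2\,\dot z+|w'|^2\,\overline{\dot z}.
\end{equation}
For a smooth weight $m(t)>0$, the energy $E=|w'|^2+m|w|^2$ has the derivative
$\dot E=2\re\{(\overline{Q\dot z}+m\dot z)w'\overline w\}+\dot m|w|^2$.
Since $2\sqrt m\,|w'w|\le E$, we get
\begin{equation}
\label{energy}
|\dot E|\le\Bigl(\frac{|\overline{Q\dot z}+m\dot z|}{\sqrt m}
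+\frac{|\dot m|}{m}\Bigr)E.
\end{equation}

The first three lemmas are standard in substance; their proofs are included to
make the paper self-contained.

\begin{Lemma}
\label{lmOp}
The operator $\LL$ has an inverse $T$, which belongs to $\Sch_\sigma$ for all
$\sigma>\pi/t_0=1/2+1/\alpha$. Every $y\in\DD$ satisfies $y'\in L_2(\RR_+)$ and
$\|(\LL-\lambda)y\|\ge\dist(\lambda,\Lambda)\|y\|$.
\end{Lemma}
\begin{proof}
Let $H$ be the self-adjoint Dirichlet operator $-d^2/dx^2+x^\alpha$, with
eigenvalues $0<h_1<h_2<\dots$. Let $V$ be its form domain, normed by
$\|y\|_V^2=\|y'\|^2+\|x^{\alpha/2}y\|^2$. By Sturm's theorems the $n$th
eigenfunction has $n$ zeros in $[0,h_n^{1/\alpha}]$, at least $\pi h_n^{-1/2}$
apart. Hence $h_n^{1/2+1/\alpha}\ge\pi(n-1)$. The embedding
$\iota:V\to L_2(\RR_+)$ has singular numbers $h_n^{-1/2}$, so
$\iota\in\Sch_{2\sigma}$.

Define a bounded operator $A$ on $V$ by
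$(Ay,g)_V=\int_0^\infty(y'\overline{g'}+cx^\alpha y\overline g)\,dx$. It is
invertible, because $\re(e^{-i\theta/2}A)=\cos(\theta/2)>0$. Then
$T=\iota A^{-1}\iota^*$ lies in $\Sch_\sigma$, maps $L_2(\RR_+)$ into
$\DD\cap V$, and satisfies $\LL T=1$.

Suppose that $\LL y=0$ with $y\ne0$, and put
$N(x)=\int_0^x(|y'|^2+t^\alpha|y|^2)\,dt$. By \eqref{flux},
$\cos(\theta/2)\le|y|\cdot|y'|/N$. This is impossible, since both factors are
in $L_2(1,\infty)$: indeed $|y'/N|^2\le(-1/N)'$. So $\LL$ is injective,
$T=\LL^{-1}$ and $\DD\subset V$. The last claim follows from
$(\LL y,y)=(Ay,y)_V\in\Lambda$.
\end{proof}

The solutions of
\begin{equation}
\label{eqY}
y''=(cz^\alpha-\lambda)y
\end{equation}
are holomorphic in the sector $\Sigma=\{|\theta+(\alpha+2)\arg z|<\pi\}$, which
contains $(0,\infty)$. The coefficient is bounded near the vertex, so $y$ and
$y'$ are continuous there. The bisector of $\Sigma$ has the direction
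$\omega=e^{-i\theta/(\alpha+2)}$, and the function $y(\omega z)$ solves
\eqref{eqY} with $c,\lambda$ replaced by $1,\omega^2\lambda$.

\begin{Lemma}[The Weyl solution]
\label{lmWeyl}
For each $\lambda\in\CC$, equation \eqref{eqY} has a solution $Y\not\equiv0$
such that $|Y|+|Y'|=O(e^{-|z|})$ in every closed subsector of $\Sigma$.
Moreover,
\begin{equation}
\label{green}
\int_0^\infty Y\,(\LL-\lambda)u\,dx=u'(0)Y(0),\qquad u\in\DD.
\end{equation}
\end{Lemma}
\begin{proof}
For the first claim we rotate and assume $c=1$. Put $p=1+\alpha/2$ and
$Q=z^\alpha-\lambda$; now $\Sigma=\{|p\arg z|<\pi/2\}$. Choose $a>0$ with
$\re Q\ge1$ on $[a,\infty)$. The Lax--Milgram lemma gives a solution
$Y\in W_2^1(a,\infty)$ with $Y(a)=1$. By \eqref{flux}, the function
$j=-\re(Y'\overline Y)$ satisfies
$$
j'=-|Y'|^2-\re Q\,|Y|^2\le-2\sqrt{\re Q}\;j,\qquad x\ge a.
$$
Hence $j(x)\le\exp\{-(2/p+o(1))x^p\}$. The same bound follows for $|Y|^2$ and
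$|Y'|^2$, since $|Y(x)|^2=2\int_x^\infty j$ and $Y'(x)=-\int_x^\infty QY$.

Apply \eqref{energy} on the arc $z=re^{it}$ with $m=r^\alpha$. The factor in
front of $E$ is at most $2r^p|\sin pt|+|\lambda|r^{1-\alpha/2}$. Integrating
from $t=0$ we obtain, uniformly for $|pt|<\pi/2$,
$$
E(re^{it})\le\exp\{-(2/p)(\cos pt+o(1))r^p\},\qquad r\to\infty.
$$
This proves the decay. Formula \eqref{green} is integration by parts; there is
no term at infinity because $uY'-u'Y$ is integrable.
\end{proof}

Let $\mathcal N$ be the closed subspace of those $f\in L_2(\RR_+)$ for which
$\int_0^\infty fy\,dx=0$ for every eigenfunction $y$ of $\LL$. Completeness
means that $\mathcal N=\{0\}$.

\begin{Lemma}
\label{lmEntire}
For $f\in\mathcal N$, the equation $(\LL-\lambda)u=f$ has a solution
$u_\lambda\in\DD$ that is an entire $L_2(\RR_+)$-valued function of $\lambda$,
of order at most $\pi/t_0$.
\end{Lemma}
\begin{proof}
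Let $y$ be an eigenfunction with eigenvalue $\lambda$; note that $\lambda\ne0$.
The Wronskian of $y$ and $Y$ is constant and integrable, hence zero, so we may
take $Y=y$. Then \eqref{green} with $u=Tf$ reads $\int fy=\lambda\int(Tf)y$.
Thus $T\mathcal N\subset\mathcal N$.

The function $y(\omega r)$, $r\ge0$, is an eigenfunction of $H$, and therefore
a multiple of a real function. By Cauchy's theorem,
$$
\int_0^\infty y(x)^2\,dx=\omega\int_0^\infty y(\omega r)^2\,dr\ne0,
$$
so $y\notin\mathcal N$. Hence $K=T|_{\mathcal N}$ has no eigenvalues. Put
$u_\lambda=T(1-\lambda K)^{-1}f$ and apply Lemma \ref{lmOp} and Carleman's
inequality.
\end{proof}

The last lemma turns integral bounds into pointwise ones.

\begin{Lemma}
\label{lmLoc}
Let $v\in C^2[0,b]$ satisfy $|v''|\le Bk^2|v|$ with $k\ge1$, and let
$a\in[0,b]$. Then, with $C$ depending only on $b$ and $B$,
$$
\max_{[0,b]}\,(|v|^2+|v'|^2)\le Ck^8\int_0^b|r-a|\,|v(r)|^2\,dr .
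$$
\end{Lemma}
\begin{proof}
Let $M=\max|v|$. The derivative $v'$ differs from its mean $(v(b)-v(0))/b$ by
at most $bBk^2M$, so $|v'|\le C_1k^2M$ with $C_1=2/b+bB$. Therefore
$|v|\ge M/2$ on a subinterval of length $h=1/(2C_1k^2)$, and the integral is at
least $M^2h^2/16$.
\end{proof}

\section{The proof of Theorem \ref{th}}

Fix $\alpha\in(0,2)$. The letter $C$ stands for positive constants that do not
depend on $|\lambda|$ or $k$.

The function $u_\lambda$ of Lemma \ref{lmEntire} is small away from $\Lambda$.
For $\theta\ge t_0$ this sector is too wide for the Phragm\'en--Lindel\"of
principle, so we cut it along a ray $\arg\lambda=\phi$ with $\phi$ slightly
less than $t_0$. By \eqref{green}, what we need on this ray is a bound for
$\|Y\|/|Y(0)|$. There are four steps.
\begin{itemize}
\item {\bf Step 1.} We rescale the equation and write $\rho=I-J$.
\item {\bf Step 2.} We show that, up to powers of the large parameter $k$, the
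Weyl solution decays at least like $e^{-kJ}$ from $0$ to $\zeta_0$, and grows
at most like $e^{kI}$ from $\zeta_0$ to $Z_0$. This bounds its norm.
\item {\bf Step 3.} We deduce completeness from $\rho(\theta)<0$.
\item {\bf Step 4.} We find where $\rho$ is negative.
\end{itemize}

\subsection{Step 1. Rescaling and the choice of path}

Call a pair $(\theta,\phi)$ \emph{admissible} if
$$
0<\phi\le\theta<\theta_*\quad\text{and}\quad
\eta:=\frac\phi2-\frac{\theta-\phi}{\alpha}>0 .
$$
Then $\eta<\pi/2$, so $\alpha\eta<\pi$. For $\theta\in[t_0,\theta_*)$ the pair
$(\theta,t_0)$ is admissible, with $\eta=\pi-\theta/\alpha$.

Fix an admissible pair and put $\mu=e^{i\phi}$, $\nu=e^{i\phi/2}$. For
$\lambda=|\lambda|\mu$, the function $w(z)=Y(|\lambda|^{1/\alpha}z)$ satisfies
$$
w''=k^2q(z)w,\qquad q(z)=cz^\alpha-\mu,\qquad k=|\lambda|^{1/2+1/\alpha}.
$$
All our paths lie in the sector $-\phi/2\le\arg z\le0$. It is a closed
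subsector of $\Sigma$, because $\theta-(\alpha+2)\phi/2=-\alpha\eta>-\pi$.

Let $\tau=\sin(\theta-\phi)/\sin\theta$, so that
$\mu-\tau=c\sin\phi/\sin\theta$. On $[0,\tau]$ the angle
$\beta(t)=\arg(\mu-t)$ increases from $\phi$ to $\theta$, and
\begin{equation}
\label{angle}
0\le\frac{\theta-\beta(t)}{\alpha}<\frac\phi2<\frac\pi2 .
\end{equation}
Define the arc
$$
\gamma:\quad\zeta(t)=e^{-i\theta/\alpha}(\mu-t)^{1/\alpha},\qquad0\le t\le\tau .
$$
On it $q(\zeta(t))=-t$. It joins the turning point
$\zeta_0=e^{i(\phi-\theta)/\alpha}=\overline\nu e^{i\eta}$ to the real point
$Z_0=(\sin\phi/\sin\theta)^{1/\alpha}$. For $\phi=t_0$ these are the points
defined in the Introduction. From $\dot\zeta=-\zeta/(\alpha(\mu-t))$ we get
\begin{equation}
\label{up}
\im\dot\zeta=|\dot\zeta|\sin\Bigl(\beta+\frac{\theta-\beta}{\alpha}\Bigr)>0,
\end{equation}
since the angle in brackets is positive and at most
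$\theta/\min\{1,\alpha\}<\pi$. Set
$$
I=\int_0^\tau\sqrt t\,\im\dot\zeta(t)\,dt\ge0,\qquad
J=\sin\eta\int_0^1\sqrt{1-s^\alpha}\,ds>0 .
$$
Both quantities are continuous in $(\alpha,\theta,\phi)$.

\begin{Proposition}
\label{prRho}
If $\phi=t_0$, then $\rho(\theta)=I-J$.
\end{Proposition}
\begin{proof}
The substitution $\xi=-q(z)$ takes the region bounded by $[0,\zeta_0]$,
$\gamma$ and $[0,Z_0]$ to the triangle with vertices $\mu,0,\tau$ (a segment if
$\theta=t_0$). This triangle lies in the sector $0\le\arg\xi\le\phi$, so we may
take $\sqrt q=-i\xi^{1/2}$. Then $\re\int\sqrt q\,dz$ equals $J$ on
$[0,\zeta_0]$ and $I$ on $\gamma$. By Cauchy's theorem it equals $I+J$ on
$[0,Z_0]$. As $J$ and $I+J$ are positive, our branch is the prescribed one, and
$\rho=(I+J)-2J$.
\end{proof}

\subsection{Step 2. The estimate of the Weyl solution}

\begin{Proposition}
\label{prMain}
If $(\theta,\phi)$ is admissible and $I\le J$, then $\|w\|\le Ck^{14}|w(0)|$
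for all $k\ge1$.
\end{Proposition}
\begin{proof}
Put $D=|w|^2+|w'|^2$ and $P=\im(\overline\nu\,w'\overline w)$.

\emph{From $0$ to $\zeta_0$.} On the segment $z=s\zeta_0$, $0\le s\le1$, we have
$q=-\nu^2(1-s^\alpha)$. Since $\nu\zeta_0=e^{i\eta}$, formula \eqref{flux} gives
$$
\frac{dP}{ds}=-\sin\eta\,\bigl(|w'|^2+k^2(1-s^\alpha)|w|^2\bigr)
\le-2k\sin\eta\,\sqrt{1-s^\alpha}\;P .
$$
Therefore
\begin{equation}
\label{e1}
P(\zeta_0)\le e^{-2kJ}P(0)\le e^{-2kJ}|w(0)w'(0)| .
\end{equation}

\emph{At $\zeta_0$.} On the ray
$z=\zeta_0+r\overline\nu=\zeta_0(1+re^{-i\eta})$, $r\ge0$, formula \eqref{flux}
gives $dP/dr=k^2\im(q/\mu)|w|^2$, where $q/\mu=(1+re^{-i\eta})^\alpha-1$. By
Lemma \ref{lmWeyl}, $P\to0$ at infinity. Hence
$$
P(\zeta_0)=k^2\int_0^\infty\im\{(1+re^{i\eta})^\alpha\}\,
|w(\zeta_0+r\overline\nu)|^2\,dr .
$$
The weight is positive for $r>0$ because $\alpha\eta<\pi$. Its derivative at
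$0$ is $\alpha\sin\eta>0$, so it is at least $r/C$ on $[0,1]$. Lemma
\ref{lmLoc} with $a=0$, $b=1$ yields
\begin{equation}
\label{e2}
D(\zeta_0)\le Ck^6P(\zeta_0).
\end{equation}

\emph{From $\zeta_0$ to $Z_0$.} On $\gamma$ use \eqref{energy} with $Q=-k^2t$
and $m=1+k^2t$. Here
$\overline{Q\dot\zeta}+m\dot\zeta=2ik^2t\im\dot\zeta+\dot\zeta$, so by
\eqref{up}
$$
\dot E\le\bigl(2k\sqrt t\,\im\dot\zeta+|\dot\zeta|+\dot m/m\bigr)E .
$$
We have $E=D$ at $t=0$ and $E\ge D$ at $t=\tau$. Integration gives
\begin{equation}
\label{e3}
D(Z_0)\le Ck^2e^{2kI}D(\zeta_0).
\end{equation}

\emph{On the real axis.} By \eqref{flux}, the function $g=\im(w'\overline w)$
satisfies $g'=k^2\im q\,|w|^2$, and it tends to $0$ at infinity. The factor
$\im q=(x^\alpha-Z_0^\alpha)\sin\theta$ changes sign only at $Z_0$. Thus
$$
k^2\int_0^\infty|\im q|\,|w|^2\,dx=g(0)-2g(Z_0)\le|w(0)w'(0)|+D(Z_0).
$$
Further, $|\im q|\ge|x-Z_0|/C$ on $[0,2Z_0]$, and $|\im q|\ge1/C$ on
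$[2Z_0,\infty)$. Applying Lemma \ref{lmLoc} on the first interval, and then
\eqref{e1}--\eqref{e3}, we find
\begin{align*}
\|w\|^2+|w'(0)|^2&\le Ck^6\bigl(|w(0)w'(0)|+D(Z_0)\bigr)\\
&\le Ck^{14}\bigl(1+e^{2k(I-J)}\bigr)|w(0)w'(0)| .
\end{align*}
For $I\le J$ the last expression is at most $Ck^{28}|w(0)|^2+|w'(0)|^2$, which
proves the claim.
\end{proof}

\subsection{Step 3. A sufficient condition for completeness}

\begin{Proposition}
\label{prSuff}
The eigenfunctions of $\LL$ are complete in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $\theta<t_0$ (here any $\alpha>0$ is allowed);
\item[\rm(b)] $t_0\le\theta<\theta_*$ and $\rho(\theta)<0$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $f\in\mathcal N$, take $u_\lambda$ from Lemma \ref{lmEntire}, and fix $b>0$.
The function
$$
U(\lambda)=\int_0^bu_\lambda(x)\,dx
$$
is entire, of order at most $\pi/t_0$. For small $\varepsilon>0$ let
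$\Lambda_\varepsilon=\{-\varepsilon<\arg\lambda<\theta+\varepsilon\}$. By Lemma
\ref{lmOp}, $U=O(1/|\lambda|)$ outside $\Lambda_\varepsilon$. It suffices to
show that $U$ is bounded in $\Lambda_\varepsilon$. Indeed, Liouville's theorem
then gives $U\equiv0$ for every $b$, so $u_\lambda=0$ and $f=0$.

In case (a) choose $\varepsilon$ with $\theta+2\varepsilon<t_0$ and apply the
Phragm\'en--Lindel\"of principle.

In case (b), Proposition \ref{prRho} and continuity give $\phi<t_0$ such that
$(\theta,\phi)$ is admissible and $I<J$. Let $\arg\lambda=\phi$ and
$|\lambda|\ge1$. By Proposition \ref{prMain},
$\|Y\|\le C|\lambda|^C|Y(0)|$; in particular $Y(0)\ne0$. So \eqref{green} gives
$$
|u_\lambda'(0)|\le\|f\|\,\|Y\|/|Y(0)|\le C|\lambda|^C .
$$
Also $u_\lambda(0)=0$ and $u_\lambda''=(cx^\alpha-\lambda)u_\lambda-f$.
Gronwall's inequality for $|u_\lambda'|+|\lambda|^{1/2}|u_\lambda|$ on $[0,b]$
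now shows that $|U(\lambda)|\le C\exp(C|\lambda|^{1/2})$ on this ray.

Hence, for large $M$, the function $U(\lambda)\exp(-M\lambda^{1/2})$ is bounded
on the ray and on both sides of $\Lambda_\varepsilon$. The ray cuts
$\Lambda_\varepsilon$ into sectors with openings $\phi+\varepsilon$ and
$\theta-\phi+\varepsilon$. Both are less than $t_0$ for small $\varepsilon$,
because $\theta-\phi<\alpha\phi/2<\phi<t_0$. By the Phragm\'en--Lindel\"of
principle, $U=O(\exp(M|\lambda|^{1/2}))$ in $\Lambda_\varepsilon$. A second
application, in all of $\Lambda_\varepsilon$ and with $\sigma=1/2$, shows that
$U$ is bounded there.
\end{proof}

\subsection{Step 4. The sign of $\rho$}

\begin{Proposition}
\label{prZero}
The function $\rho$ is strictly increasing on $[t_0,\theta_*)$ and vanishes at
an interior point $\theta_0(\alpha)$. This point is continuous in
$\alpha\in(0,2)$.
\end{Proposition}
\begin{proof}
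Take $\phi=t_0$ and integrate by parts in $I$, using $\im\zeta(\tau)=0$:
$$
I=\int_0^\tau|\mu-t|^{1/\alpha}\sin\frac{\theta-\beta(t)}{\alpha}\,
\frac{dt}{2\sqrt t},\qquad
J=\sin\frac\theta\alpha\int_0^1\sqrt{1-s^\alpha}\,ds .
$$
Here $\mu$ and $\beta(t)$ do not depend on $\theta$. By \eqref{angle}, the
integrand of $I$ is non-negative and increases with $\theta$. The upper limit
$\tau=\cos t_0-\sin t_0\cot\theta$ increases too. So $I$ is strictly
increasing. Since $\pi/2<\theta/\alpha<\pi$, $J$ is strictly decreasing. Thus
$\rho=I-J$ is strictly increasing.

At $\theta=t_0$ we have $\tau=0$ and $\rho=-J<0$. Now let
$\theta\uparrow\theta_*$. If $\alpha\le1$, then $J\to0$, while $I$ is positive
and increasing. If $1<\alpha<2$, then $J$ is bounded, $\tau\to\infty$, and by
monotone convergence
$$
I\to\int_0^\infty|\mu-t|^{1/\alpha}\sin\frac{\pi-\beta(t)}{\alpha}\,
\frac{dt}{2\sqrt t}=+\infty .
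$$
The integral diverges because $\pi-\beta(t)\sim t^{-1}\sin t_0$ as
$t\to\infty$, so the integrand has the exact order $t^{1/\alpha-3/2}$. In both
cases $\rho>0$ near $\theta_*$. Hence $\rho$ has exactly one zero
$\theta_0(\alpha)$, and it lies in $(t_0,\theta_*)$.

For small $\delta>0$, the function $\rho$ is negative at
$\theta_0(\alpha)-\delta$ and positive at $\theta_0(\alpha)+\delta$. Under a
small change of $\alpha$, these two fixed points stay in $(t_0,\theta_*)$ and
the signs persist, since $I$ and $J$ are continuous. The zero therefore stays
between them, which proves its continuity.
\end{proof}

Propositions \ref{prSuff} and \ref{prZero} prove Theorem \ref{th}.

For the Corollary, note that $\theta_0(2/3)>t_0(2/3)=\pi/2$. By continuity,
$\theta_0(\alpha)>\pi/2$ on some interval $(\alpha_0,2/3]$. For $\alpha>2/3$ we
have $t_0(\alpha)>\pi/2$, and Proposition \ref{prSuff}(a) applies.

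\section{Annex}

As in \cite{T}, the case $\alpha=1$ provides a check. Here $t_0=2\pi/3$ and
$\gamma$ is a segment with $\im\dot\zeta=\sin\theta$. Hence
$$
I=\tfrac23\tau^{3/2}\sin\theta,\qquad J=\tfrac23\sin\theta,\qquad
\tau=-\tfrac12-\tfrac{\sqrt3}{2}\cot\theta .
$$
The equation $I=J$ becomes $\cot\theta=-\sqrt3$. So $\theta_0(1)=5\pi/6$, the
angle found in \cite{SS}.

\end{document}
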